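# UV/IR divergences of noncommutative supersymmetric Yang-Mills theory: all vertex functions of the gauge superfield

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetry is expected to protect noncommutative Yang-Mills theory from the infrared poles of UV/IR mixing. For the vertex functions of the gauge superfield $V$ this has been tested only up to three legs, and a gauge-dependent linear pole has been reported. We determine the singular part of the one-loop $n$-point function of $V$ for every $n$ and every covariant gauge, in the $\mathcal N=1,2,4$ theories with gauge group $U(N)$. There are no quadratic or linear poles, and the remaining logarithm is obtained in closed form. The same calculation gives the one-loop nonlinear renormalization of $V$ to all orders in $V$. We also show that the poles cancel if and only if the group generators span an associative algebra. Under two standard assumptions about multiloop integrals, the absence of poles extends to all loop orders at genus zero.

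## I. Introduction

In a noncommutative field theory the nonplanar part of a loop is cut off at momenta of order $1/|\Theta p|$, where $p$ is an external momentum. Quadratic and linear UV divergences then reappear as poles in $\Theta p$, whose insertion in larger graphs spoils perturbation theory [1]. Noncommutative supersymmetric Yang-Mills theory (NCSYM) is expected to escape this problem. The poles cancel in the one-loop two- and three-point functions of the component fields [2,3]. The background field method finds only logarithms at one loop [4,5] and in the two-loop two-point function of the $U(1)$ model [6]. The $\mathcal N=4$ theory has been argued to be finite [7] and, in the light-cone gauge, to have a continuous commutative limit to all orders [8].

Less is known about the vertex functions of the quantum superfield $V$, which are the subgraphs met in covariant higher-loop calculations. Since $V$ is dimensionless, all of them are quadratically divergent by power counting. For $U(1)$ the two-point function has no pole [9,10], but the three-point function was reported to have a linear pole that cancels in only one gauge [10]. For $U(N)$, Ferrari *et al.* [11] showed that the quadratic poles cancel for $n=2,3$ if the generators obey certain trace identities, which hold in the fundamental representation. They did not treat $n\ge4$, the linear poles for $n=3$, or the necessity of those identities.

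Here we settle these questions at one loop. The main result, Eq. (3.16), is the complete singular part of every $n$-point function, and it is purely logarithmic. Its planar counterpart fixes the nonlinear renormalization of $V$ [12], which to our knowledge had been computed only through cubic order, in the commutative theory [13,14]. The method rests on DeWitt's observation that gauge dependence is proportional to the field equation [15]. In superspace the field equation costs two powers of the loop momentum, which is exactly what is needed.

Sec. II presents the action and the rules for nonplanar traces, and Sec. III computes the $n$-point functions. In Sec. IV we find the necessary and sufficient condition on the generators. Sec. V treats higher loops. Unlike the preceding sections, it depends on two assumptions, which are stated there. Sec. VI is a summary.

## II. The action and the one-loop traces of NCSYM

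We use the conventions of Ref. [16], with Euclidean momenta and weight $e^{S}$. The coupling is absorbed into the $N\times N$ matrix $V$, and all products are Moyal products. Let

$$\langle X,Z\rangle=\int d^8z\,\mathrm{tr}\,XZ,\qquad \hat X=\ell_X-r_X,\qquad L=\hat V,$$

where $\ell_X$ and $r_X$ multiply by $X$ from the left and from the right. Transposition with respect to $\langle\,,\rangle$ is denoted by $t$, so that $L^t=-L$. The gauge action and the gauge-fixing term are

$$S_V=\frac1{g^2}\int d^6z\,\mathrm{tr}\,W^2,\qquad S_{gf}=-\frac1{2\xi g^2}\langle V,\{D^2,\bar D^2\}V\rangle, \tag{2.1}$$

with $W_\alpha=i\bar D^2(e^{-V}D_\alpha e^V)$ and $W^2=\frac12W^\alpha W_\alpha$. The Feynman gauge is $\xi=1$.

For $\mathcal N=1,2,4$ there are $n_\Phi=0,1,3$ adjoint chiral superfields, each with action $\langle\bar\Phi,e^L\Phi\rangle$. The $\mathcal N=4$ superpotential does not enter the one-loop functions of $V$.

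We need the projectors

$$P_+=\frac{\bar D^2D^2}{\Box},\qquad P_-=P_+^t=\frac{D^2\bar D^2}{\Box},\qquad P_0=P_++P_-,\qquad P_\perp=1-P_0 . \tag{2.2}$$

Under $e^V\to e^{\bar\Lambda}e^Ve^\Lambda$ one has $\delta V=J^{-1}\rho\,(\Lambda+\bar\Lambda)$, where

$$J=\frac{1-e^{-L}}{L},\qquad \rho=P_++e^{-L}P_- . \tag{2.3}$$

Let $-\langle v,Hv\rangle/2g^2$ be the part of $S_V[V+v]$ quadratic in $v$. The generating functional of the one-loop vertex functions is

$$\Gamma^{(1)}=-\tfrac12\mathrm{Tr}\ln\big(H+\xi^{-1}\Box P_0\big)+\mathrm{Tr}\ln\big(P_0J^{-1}\rho\big)-n_\Phi\Gamma_c , \tag{2.4}$$

where $\Gamma_c=\mathrm{Tr}\ln C$ and $C=P_+e^LP_+$. The three terms are the vector, ghost and matter loops. The ghost operator acts on the image of $P_0$, and $C$ on that of $P_+$. Every logarithm is normalized to vanish at $V=0$.

To extract the $n$-point function we put $V=\sum_{i=1}^nV_i(\theta,\bar\theta)e^{ip_ix}$ and keep terms at most linear in each $V_i$. All series then terminate.

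Small loop momenta play no role in UV/IR mixing. We therefore replace $1/\Box$ by $-\chi(k)/k^2$, where $\chi$ is smooth, vanishes near $k=0$ and equals one for $|k|>\mu$. The part removed is an integral over a bounded region. It is finite for $\xi=1$ and nonexceptional momenta. Otherwise it may contain the ordinary infrared divergences that are present at $\Theta=0$, and once these are regulated it is analytic in $\Theta$.

Every operator below is a finite sum of terms

$$m\,\sigma(k)\,D^a\bar D^b,\qquad 0\le a,b\le2 . \tag{2.5}$$

Here $m$ is a product of left and right multiplications by the $V_i$ and their derivatives. The function $\sigma$ is smooth in the momentum $k$ on which the operator acts, and rational at large $k$. We assign to (2.5) the *order* $\deg\sigma+(a+b)/2$. Four rules follow.

**(i)** The order of a product is at most the sum of the orders. The commutator of a multiplication with a projector or with $\Box^{\pm1}$ is lower in order than their product by at least $\frac12$. Identities such as $\Box\,\Box^{-1}=1$ hold up to terms with $\sigma$ of compact support, which have order $-\infty$.

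**(ii)** Only $a=b=2$ contributes to a trace. Let $p_I$ be the total momentum of the set $I$ of legs that multiply from the left. Since $e^{ipx}*e^{ikx}*e^{-ipx}=e^{ik\Theta p}e^{ikx}$,

$$\mathrm{Tr}\big[\ell_Xr_Z\,\sigma D^2\bar D^2\big]=\int d^4\theta\;\mathrm{tr}X(p_I)\,\mathrm{tr}Z(-p_I)\int\frac{d^4k}{(2\pi)^4}\,e^{ik\cdot y_I}\sigma(k),\qquad y_I=\Theta p_I . \tag{2.6}$$

The term is nonplanar if both $X$ and $Z$ contain external legs.

**(iii)** For $y_I\ne0$ the integral in (2.6) is a Fourier transform, made convergent by partial integration. Its integration variable can be shifted and reflected without surface terms. Hence the nonplanar part of $\mathrm{Tr}$ is cyclic. It is also invariant under transposition, which exchanges $I$ with its complement. In particular $\mathrm{Tr}\ln AB=\mathrm{Tr}\ln A+\mathrm{Tr}\ln B$.

**(iv)** If an operator has order at most $-\frac52$, then $\deg\sigma<-4$ in (2.6). The integral converges absolutely and is continuous in the $p_i$ and in $\Theta$, including at $y_I=0$. We call such terms *regular* and write $\simeq$ for equality up to them.

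In a planar term, the coefficient of $\ln\Lambda_{UV}$ is the angular average of the degree $-4$ part of $\sigma$. This average is also unchanged by shifts and reflections of $k$, and it vanishes for order at most $-\frac52$. Every relation $\simeq$ therefore holds as well for the planar divergence, computed with dimensional reduction.

## III. One-loop corrections to the $n$-point vertex functions of the gauge superfield

### A. The quadratic action

Define $u$ by $e^{V+v}=e^Ve^u$. The Dyson expansion gives

$$u=Jv+\frac12\int_{0<s_2<s_1<1}\big[e^{-s_1L}v,\,e^{-s_2L}v\big]+O(v^3). \tag{3.1}$$

With $\nabla_\alpha=e^{-L}D_\alpha e^L$, the action expands in $u$ as

$$g^2S_V[V+v]=g^2S_V[V]+\langle E,u\rangle-\tfrac12\langle u,Ku\rangle+\dots,\qquad E=-i\nabla^\alpha W_\alpha . \tag{3.2}$$

The field equation is $E=0$, and $E=-\Box P_\perp V+O(V^2)$. Using $\langle E,[a,b]\rangle=-\langle a,\hat Eb\rangle$ we find

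$$H=J^tKJ+\Delta,\qquad \Delta=\text{symmetric part of}\int_{0<s_2<s_1<1}e^{s_1L}\hat E\,e^{-s_2L}. \tag{3.3}$$

The operator $K$ is that of the background field method. It obeys (Ref. [16], Sec. 6.5, and Ref. [4] for the Moyal case)

$$K+\{\nabla^2,\bar D^2\}=\Box_V\equiv\tfrac12\nabla^a\nabla_a-i\hat W^\alpha\nabla_\alpha-i\hat{\bar W}{}^{\dot\alpha}\bar D_{\dot\alpha}, \tag{3.4}$$

where $\nabla_a-\partial_a$ is a multiplication operator.

A gauge transformation acts on $u$ as $\delta u=\Lambda+\bar\Lambda'+\frac12[u,\Lambda-\bar\Lambda']+O(u^2)$, with $\bar\Lambda'=e^{-L}\bar\Lambda$. Invariance of (3.2) at first order in $u$ gives

$$K\rho=-\tfrac12\hat E\,\big(P_+-e^{-L}P_-\big). \tag{3.5}$$

Thus $K$ has order 2, while $K\rho$ and $\Delta$ have order 0.

### B. Change of gauge

Let $F$ map superfields into the image of $P_0$, and let $Y$ be a symmetric operator of order 2 on that image. Define

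$$\Gamma[F,Y]=-\tfrac12\mathrm{Tr}\ln(K+F^tYF)+\mathrm{Tr}\ln M+\tfrac12\mathrm{Tr}\ln Y,\qquad M=F\rho . \tag{3.6}$$

We use two choices,

$$F_1=P_0J^{-1},\quad Y_1=\xi^{-1}\Box;\qquad\quad F_2=\rho^t,\quad Y_2=\bar D^2e^{-L}D^2+D^2e^L\bar D^2 . \tag{3.7}$$

The first is the gauge (2.1), since $H+\xi^{-1}\Box P_0=J^t(K+F_1^tY_1F_1)J+\Delta$. By rule (ii), $\mathrm{Tr}\ln J=0$. Terms with two or more insertions of $\Delta$ have order at most $-4$. Therefore

$$\Gamma^{(1)}\simeq\Gamma[F_1,Y_1]-\tfrac12\mathrm{Tr}\,G\Delta-n_\Phi\Gamma_c,\qquad G=\big(J^tKJ+\xi^{-1}\Box P_0\big)^{-1}. \tag{3.8}$$

We now show that $\Gamma[F_1,Y_1]\simeq\Gamma[F_2,Y_2]$. For either choice put

$$X=M^{-1}FP_\perp,\qquad U=P_\perp-\rho X,\qquad \mathcal U=U+\rho=(P_\perp+\rho)(1-X).$$

Then $FU=0$. By rule (i), $FP_\perp$ has order at most $-\frac12$, and so does $X$. Since $X=P_0XP_\perp$ is off-diagonal, $\mathrm{Tr}\ln\mathcal U=\mathrm{Tr}\ln(P_\perp+\rho)$.

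In the decomposition $1=P_\perp+P_0$,

$$\mathcal U^t(K+F^tYF)\,\mathcal U=\begin{pmatrix}U^tKU&U^tK\rho\\ \rho^tKU&M^tYM+\rho^tK\rho\end{pmatrix}. \tag{3.9}$$

The diagonal blocks have inverses of order $-2$. By (3.5) the off-diagonal blocks have order 0. They enter the trace of the logarithm at least twice, so their contribution is regular.

Every term of $U^tKU-P_\perp KP_\perp$ contains both a factor $K\rho$ or $\rho^tK$ and a factor $X$ or $X^t$. This difference has order at most $-\frac12$, so it too contributes regularly. Finally, $\mathrm{Tr}\ln M^tYM$ cancels the last two terms of (3.6). We are left with

$$\Gamma[F,Y]\simeq\mathrm{Tr}\ln(P_\perp+\rho)-\tfrac12\mathrm{Tr}\ln(P_\perp KP_\perp)-\tfrac12\mathrm{Tr}\big[(M^tYM)^{-1}\rho^tK\rho\big]. \tag{3.10}$$

Only the last term depends on $F$ and $Y$. It has order $-2$, so by rules (i) and (iv) we may commute $\Box$ and the projectors through all multiplications. This gives

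$$M^tYM\to\Box\,w^{-1}\big(e^LP_++e^{-L}P_-\big),\qquad \rho^tK\rho\to-\tfrac12\big(e^L\hat EP_+-\hat Ee^{-L}P_-\big),$$

with $w=\xi J^tJ$ for the first choice and $w=1$ for the second. By cyclicity the last trace in (3.10) becomes $-\frac12\mathrm{Tr}[w\hat E(P_+-P_-)/\Box]$. This vanishes by rule (ii), because $\bar D^2D^2-D^2\bar D^2$ has no term with four spinor derivatives. The two choices therefore agree up to regular terms.

### C. The vector and chiral loops

The second choice in (3.7) is the background Feynman gauge. Direct multiplication gives

$$F_2^tY_2F_2=\{\nabla^2,\bar D^2\},\qquad M=C+C^t,\qquad Y_2=\bar D^2C^tD^2+D^2C\bar D^2 .$$

Hence $\Gamma[F_2,Y_2]\simeq-\frac12\mathrm{Tr}\ln\Box_V+3\Gamma_c$.

In $(\Box_V-\Box)/\Box$, each spinor derivative occurs in a term of order $-\frac32$, and the other terms have negative order. Four spinor derivatives are needed for a nonzero trace. So $\mathrm{Tr}\ln\Box_V$ is regular, and

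$$\Gamma[F_2,Y_2]\simeq3\Gamma_c. \tag{3.11}$$

For $\Gamma_c$ we use the standard doubling argument [16]. On chiral superfields, $\Box_+\equiv\bar D^2\nabla^2$ equals $\bar D^2C^tD^2C$, so that $\Gamma_c\simeq\frac12\mathrm{Tr}\ln\Box_+$. By (3.4) and (3.5),

$$\Box_+=\Box_V+\tfrac12\hat E=\Box-i\hat W^\alpha D_\alpha+(\text{terms of order}\le1\text{ with no spinor derivative}).$$

If an operator $x_0+x^\alpha D_\alpha+x_2D^2$ preserves chirality, its coefficients satisfy $(\bar D^2x_0)=x_2\Box$. Its trace over chiral superfields is the trace of $x_0P_+$. It is therefore given by (2.6), with $d^2\theta$ in place of $d^4\theta$ and $x_2$ in place of the coefficient of $D^2\bar D^2$.

In the expansion of $\ln(\Box_+/\Box)$, a contribution to $x_2$ needs two factors of $\hat W^\alpha D_\alpha/\Box$. Any further factor lowers its degree below $-4$. Using $\hat W^\alpha\hat W^\beta D_\alpha D_\beta=\hat W^\alpha\hat W_\alpha D^2$, we get

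$$\Gamma_c\simeq-\tfrac14\,\mathrm{Tr}_{\rm chiral}\big[\hat W^\alpha\hat W_\alpha D^2/\Box^2\big]. \tag{3.12}$$

It remains to evaluate $\mathrm{Tr}\,G\Delta$, which also has order $-2$. By (3.4), the leading part of $K$ is $\Box P_\perp$. Thus

$$G\to\big[(J^tJ)^{-1}P_\perp+\xi P_0\big]/\Box,\qquad J^tJ=\frac{\sinh^2(L/2)}{(L/2)^2}.$$

Inside the trace, rule (ii) lets us replace $P_0$ by $2D^2\bar D^2/\Box$ and $P_\perp$ by minus the same operator. By cyclicity, the integral in (3.3) becomes

$$\hat E\int_{0<s_2<s_1<1}e^{(s_1-s_2)L}=\hat E\,\frac{e^L-1-L}{L^2}.$$

Transposition reverses the signs of $\hat E$ and $L$, so only the part odd in $L$ survives. Therefore

$$-\tfrac12\mathrm{Tr}\,G\Delta\simeq-\mathrm{Tr}\big[\hat E\,\varphi(L)\,D^2\bar D^2/\Box^2\big], \tag{3.13}$$

where

$$\varphi(x)=\left(\xi-\frac{(x/2)^2}{\sinh^2(x/2)}\right)\frac{\sinh x-x}{x^2}=\frac{\xi-1}{6}\,x+\frac{3\xi+2}{360}\,x^3+\frac{\xi-1}{5040}\,x^5+\dots \tag{3.14}$$

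### D. The structure of the divergences

Equations (3.8) and (3.11) show that $\Gamma^{(1)}$ equals (3.13) plus $(3-n_\Phi)$ times (3.12), up to regular terms. Both traces involve the single integral

$$\int\frac{d^4k}{(2\pi)^4}\,\frac{\chi^2e^{ik\cdot y}}{k^4}=-\frac1{16\pi^2}\ln(\mu^2y^2)+\text{continuous function of }y . \tag{3.15}$$

The $\ell_E$ and $r_E$ parts of (3.13) are equal by transposition. We expand $\varphi(\ell_V-r_V)$ in powers of $r_V$ and apply (2.6). The nonplanar part of the one-loop effective action is then

$$\boxed{\begin{aligned}\Gamma^{(1)}_{NP}\simeq\frac1{16\pi^2}\int\frac{d^4p}{(2\pi)^4}\ln\!\big[\mu^2(\Theta p)^2\big]\Big\{&2\int d^4\theta\sum_{j\ge1}\frac{(-1)^j}{j!}\,\mathrm{tr}\big[E\,\varphi^{(j)}(V)\big](p)\;\mathrm{tr}\big[V^j\big](-p)\\&-\frac{3-n_\Phi}{2}\int d^2\theta\;\mathrm{tr}\,W^\alpha(p)\;\mathrm{tr}\,W_\alpha(-p)\Big\}.\end{aligned}} \tag{3.16}$$

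The planar terms give the UV divergence

$$\Gamma^{(1)}_{P,\,\rm div}=-\frac{N}{8\pi^2}\ln\Lambda_{UV}\Big\{2\int d^8z\,\mathrm{tr}\,E\,\varphi(V)+(3-n_\Phi)\int d^6z\,\mathrm{tr}\,W^2\Big\}. \tag{3.17}$$

The singular part of the $n$-point function is the term of order $V^n$ in (3.16). **For every $n$, $N$ and $\xi$, and for $\mathcal N=1,2,4$, there is no quadratic or linear UV/IR pole.** This holds as any $\Theta p_I$ tends to zero, with no expansion of the Moyal phases among the external legs. Any power of the remaining logarithm is locally integrable.

The first term of (3.17) is removed by a counterterm shifting $V$ by $(g^2N/4\pi^2)\ln\Lambda_{UV}\,\varphi(V)$. This is the nonlinear renormalization of $V$ to all orders in the field.

There are three checks on these formulas.

1. The second term of (3.17) gives the known beta function coefficient $(3-n_\Phi)N$.
2. The two-point function is proportional to $\frac12(3-n_\Phi)+\frac13(\xi-1)$. For $\mathcal N=4$ it is finite just in the Feynman gauge, as found in Ref. [11].
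3. At $\Theta=0$, Eq. (3.13) holds for any gauge group. It amounts to the shift $\delta V_a=-(\alpha/\pi)\ln\Lambda_{UV}\,\mathrm{tr}_{\rm adj}[T_a\varphi(L)]$, with $\alpha=g^2/4\pi$. In terms of $V/2$, the linear and cubic counterterms have coefficients $\alpha C_2(\xi-1)/6\pi$ and $\alpha(2+3\xi)/90\pi$. These agree with the diagrammatic results quoted in Eqs. (32) and (36) of Ref. [14], the second of which is due to Juer and Storey [13].

For $\mathcal N=4$ only the term in $\varphi$ remains, and no value of $\xi$ makes $\varphi$ vanish. In the Feynman gauge $\varphi=x^3/72+\dots$. The finiteness found in Ref. [11] for two legs therefore fails for four legs, where both a UV divergence and a UV/IR logarithm appear. Both are proportional to the field equation, so there is no conflict with Refs. [7,8].

For $N=1$ and $n=3$, Eq. (3.16) contradicts the gauge-dependent linear pole of Ref. [10]. We have not traced the discrepancy to an individual diagram. However, the Slavnov-Taylor argument of Sec. V independently excludes such a pole.

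## IV. Leading UV/IR divergences and the choice of generators

Now let the $T_a$ be Hermitian matrices spanning an arbitrary Lie algebra $\mathfrak g$, with $\mathrm{tr}\,T_aT_b=\frac12\delta_{ab}$. Ref. [11] computes the quadratic pole of the two-point function with these generators in the Feynman rules. It is a nonzero constant times $(2n_\Phi-1)Z_{be}/(\Theta p)^2$, where

$$Z_{be}=\mathrm{tr}(T_aT_bT_aT_e)-2\,\mathrm{tr}(T_aT_bT_c)\,\mathrm{tr}(T_aT_eT_c). \tag{4.1}$$

Let $QX=X-2T_c\,\mathrm{tr}(T_cX)$. This projects onto the orthogonal complement of the complex span $\mathfrak g_{\mathbb C}$, and it obeys $\mathrm{tr}[(QX)X']=\mathrm{tr}[(QX)(QX')]$. Hence

$$Z_{be}=\sum_a\mathrm{tr}\big(B_{ab}B_{ae}\big),\qquad B_{ab}=Q(T_aT_b). \tag{4.2}$$

Commutators lie in $\mathfrak g_{\mathbb C}$, so $B_{ab}=\frac12Q\{T_a,T_b\}$ is Hermitian. Thus $Z$ is positive semidefinite, and $\sum_bZ_{bb}$ is the sum of the squared norms of the $B_{ab}$. It follows that $Z=0$ exactly when $\mathfrak g_{\mathbb C}$ is closed under matrix multiplication.

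A matrix algebra closed under Hermitian conjugation is unitarily equivalent to $\bigoplus_i\mathrm{Mat}_{N_i}\otimes1_{m_i}$, up to a block of zeros. For such an algebra the action is a sum of decoupled $U(N_i)$ actions, and Sec. III applies to each. The following statements are therefore equivalent:

- The quadratic pole of the one-loop two-point function cancels.
- The gauge algebra is $\bigoplus_iu(N_i)$, acting on copies of the fundamental representations.
- No one-loop vertex function of $V$ has a quadratic or linear pole.

The higher-point functions impose no further trace identities. The second statement is the restriction known from classical gauge invariance [17].

## V. UV/IR divergences beyond one loop

We return to $U(N)$ and consider the genus-zero part of the $l$-loop vertex functions. For each product of $b$ traces, this is the leading power $N^{l+1-b}$. In these graphs the Moyal phase is linear in the loop momenta, and couples them only to the vectors $\Theta p_f$, where $p_f$ is the total momentum of a trace [1,18].

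We replace $\Theta$ by $\lambda\Theta$ and let $\lambda\to0$, at fixed nonexceptional momenta with all $\Theta p_f\neq0$. We make two assumptions, which are customary in all-order arguments and which we do not prove.

**(A)** Dimensional reduction, with $d=4-2\epsilon$, regulates the UV and ordinary infrared divergences and preserves the Slavnov-Taylor identity.

**(B)** The small-$\lambda$ expansion is given by the expansion by subgraphs. That is, subgraphs carrying momenta of order $1/\lambda$ are Taylor expanded into *hard vertices*, which are inserted in graphs whose phases are expanded in $\lambda$. This is a theorem for Euclidean limits of ordinary Feynman integrals [19]. We assume it in the presence of the phases.

Each term of the expansion then scales as $\lambda^{\nu+2h\epsilon}$, where $\nu$ is an integer and $h$ is the number of hard loops. A pole is a term with $\nu<0$, and it can arise only from a hard vertex with $\nu<0$.

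A hard vertex is an integral over the full superspace. If its legs have total dimension $\delta$ and carry $s$ spinor derivatives, dimensional analysis gives

$$\nu\ge-2+\delta+s/2 . \tag{5.1}$$

The superfield $V$ and the ghost have dimension 0, and $\Phi$ has dimension 1. The antighost and the BRST sources have dimension at least 2. Ghost number forbids ghosts without antighosts or sources. The $U(1)$ or $SU(3)$ flavor symmetry forbids a single $\Phi$. So $\nu<0$ requires that all legs be $V$'s, with $s\le2$.

Suppose that such a vertex survives the sum over graphs. Choose the smallest loop number $l$ for which this happens, and then the smallest number $n$ of legs. All functions with fewer loops are free of poles. The pole of the $l$-loop function $\Gamma^{(l)}_n$ is the hard vertex itself.

Let $\Omega$ be the source of the BRST variation of $V$, and omit $S_{gf}$ from $\Gamma$. At first order in the ghosts, with no other fields than $V$, the Slavnov-Taylor identity reads

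$$\Big\langle\frac{\delta\Gamma}{\delta V},\frac{\delta\Gamma}{\delta\Omega}\Big\rangle=0 . \tag{5.2}$$

It holds separately for each trace structure and each power of $N$, and so it holds at genus zero. At $l$ loops and order $V^{n-1}$ it contains the term $\Gamma_n^{(l)}(c+\bar c,V,\dots,V)$. In every other term, each factor has fewer loops, fewer legs, or a leg $\Omega$, and so has no pole. The pole of $\Gamma^{(l)}_n$ is therefore invariant under $V_i\to V_i+\Lambda+\bar\Lambda$ in each leg separately.

We may then put every leg in the Wess-Zumino gauge, where it starts at second order in $\theta,\bar\theta$ with the vector field $A_\mu$. A spinor derivative lowers this degree by at most one, and $\int d^4\theta$ selects degree four. A nonzero result requires $2n-2\le4$. Since $n=1$ gives a scaleless integral, two cases remain.

**Case $n=3$.** The pole can depend only on the three vector fields. Apply a supersymmetry transformation to a configuration with one gaugino leg and two vector legs. The variation equals the pole evaluated on $\delta A_\mu\propto\bar\varepsilon\bar\sigma_\mu\psi$ and the two vectors, where $\psi$ is the gaugino. This variation must vanish and $\delta A_\mu$ is arbitrary, so the pole vanishes.

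**Case $n=2$.** The pole is bilinear in $\mathrm{tr}\,V$. The action is invariant under $\Theta\to-\Theta$ combined with replacing each field by minus its matrix transpose. The two-point function is thus even in $\Theta$. This excludes the $\nu=-1$ term, which is proportional to $(\Theta p)^\mu$. The $\nu=-2$ term is proportional to $\int d^4\theta\,\mathrm{tr}V\,\mathrm{tr}V$, which is not gauge invariant, so it vanishes too.

We have reached a contradiction. Given (A) and (B), all terms have $\nu\ge0$. After expansion in $\epsilon$, the genus-zero vertex functions of the $\mathcal N=1,2,4$ theories grow at most as powers of $\ln\lambda$, at every loop order.

At one loop every graph has genus zero, and the expansion in (B) is elementary. The argument then confirms the absence of poles in (3.16) by a different route.

## VI. Summary

We have found the singular part of all one-loop vertex functions of the gauge superfield in NCSYM, in every covariant gauge. The quadratic and linear UV/IR poles cancel for any number of legs. What remains is the logarithm (3.16), with one term fixed by the beta function and one proportional to the field equation. The second term is governed by the elementary function (3.14), which also gives the full one-loop nonlinear renormalization of $V$, in both the commutative and the noncommutative theory.

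The cancellation takes place exactly when the generators span an associative algebra. The two-point function alone enforces this condition.

Beyond one loop, the absence of poles at genus zero follows from the Slavnov-Taylor identity, subject to assumptions (A) and (B). At higher genus the Moyal phase couples loop momenta to each other, and our argument does not apply. The all-order problem at finite $N$ remains open for $\mathcal N=1,2$.
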